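\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf Integral structure of the module of vector-valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marks and Mason proved that the holomorphic modular forms attached to a $p$-dimensional representation $V$ of the modular group make up a free $\C[E_4,E_6]$-module of rank $p$. For even congruence representations we prove this over a ring of algebraic integers with only $6$ inverted, for the forms with Fourier coefficients in a suitable lattice of $V$. The primes dividing the level are included, and with nothing inverted the module is Cohen-Macaulay. We determine the module for odd $V$, show that the restrictions are necessary, and treat noncongruence representations of finite image away from the level.
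\end{abstract}
MSC 11F33, 11F99, 13C14

\section{Introduction}
The Fourier coefficients of a vector-valued modular form often count something, such as vectors in a lattice or states in a conformal field theory. The structure theory of these forms, however, has been developed over $\C$. It rests on the free module theorem of Marks and Mason \cite[Theorem 1]{MM}, which has been extended to other multipliers and cusp conditions (\cite{Ga}, \cite{CF}, \cite{LWZ}) and, as a Cohen-Macaulay property, to subgroups \cite{Go}. Candelori and Franc \cite{CF} ask for a theory over an integral base. Here we prove the free module theorem over rings of algebraic integers. Congruence representations are the natural setting, because Calegari, Dimitrov and Tang \cite{CDT} have proved Mason's conjecture that forms whose rational coefficients have bounded denominators are congruence forms. We begin with the definitions needed to state the results.

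\bigskip
Let $\Gamma=SL(2,\Z)$, with its usual generators $S:\tau\mapsto-1/\tau$ and $T:\tau\mapsto\tau+1$. Let $\rho:\Gamma\to GL(V)$ be a complex representation of dimension $p$ with finite image. We assume that $V$ is \emph{even} or \emph{odd}, meaning that $\rho(-I)$ is $1$ or $-1$, and we only consider weights of the same parity as $V$. Except in Theorem 5, $V$ is a \emph{congruence} representation, and $N$ is an integer with $\Gamma(N)\subseteq\ker\rho$.

Write $\cW(k,V)$ for the space of holomorphic maps $F$ from the upper half-plane $\mathfrak H$ to $V$ which satisfy $F|_k\gamma=\rho(\gamma)F$ for $\gamma\in\Gamma$ and have an expansion
\[
F=\sum_{n\gg-\infty}a(n)q^n,\qquad n\in\tfrac1N\Z .
\]
The coefficient $a(n)$ lies in $V_n=\ker(\rho(T)-e^{2\pi in})$. The terms with $n<0$ make up the \emph{principal part} of $F$, and $\cH(k,V)$ is the subspace on which it vanishes. Omitting $k$ indicates the direct sum over all weights. Put $Q=E_4$, $R=E_6$ and $\cM=\C[Q,R]$. The theorem of Marks and Mason says that $\cH(V)$ is a free $\cM$-module of rank $p$. The weights $e_1,\dots,e_p$ of a homogeneous basis are the \emph{fundamental weights} of $V$.

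\medskip
For an additive subgroup $X\subseteq V$, let $\cH(X)$ and $\cW(X)$ consist of the forms with all coefficients in $X$. Let $K\subseteq\C$ be a number field with ring of integers $\cO$. A \emph{rational structure} on $V$ is a $K$-form $V_K$ of the vector space $V$ such that $\cH(V_K)$ spans $\cH(V)$. If $K$ contains $\zeta_N=e^{2\pi i/N}$, any $\Gamma$-stable $K$-form is one. For Weil representations one may take $K=\mathbb Q$ \cite{Mc}. A \emph{lattice} is a finitely generated $\cO$-submodule $\Lambda$ which spans $V_K$. Then $\cH(\Lambda)$ is a graded module over the ring
\[
\cM_\cO=\cO[Q,\Delta]\oplus R\,\cO[Q,\Delta]
\]
of level one forms with coefficients in $\cO$. Note that $\cM_\cO[1/6]=\cO[1/6][Q,R]$. Our main result holds for every rational structure.

\medskip\noindent
{\bf Theorem 1} If $V$ is even, then $V_K$ contains a lattice $\Lambda$, spanned by eigenvectors of $T$, with the following properties.\\
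(a) $\cH(\Lambda)[1/6]$ is a projective $\cM_\cO[1/6]$-module of rank $p$.\\
(b) $\cH(\Lambda)$ is a projective $\cO[Q,\Delta]$-module of rank $2p$, hence a Cohen-Macaulay $\cM_\cO$-module.\\
Both modules are \emph{free}, with homogeneous bases, if $K$ has class number one. In general they become so over the Hilbert class field of $K$.

\bigskip
Thus $\cH(V)$ has a basis $F_1,\dots,F_p$ such that, away from $6$, a form $\sum g_iF_i$ is integral exactly when all the $g_i$ are. We deduce Theorem 1 from the following statement about weakly holomorphic forms, in which no prime is inverted.

\medskip\noindent
{\bf Theorem 2} Let $V$ be even or odd. There is a lattice $\Lambda\subseteq V_K$, spanned by eigenvectors of $T$, such that the following holds for all $k\neq1$. If the principal part of $F\in\cW(k,V_K)$ has coefficients in $\Lambda$, then
\[
F\in\cW(k,\Lambda)+\cH(k,V_K).
\]

\medskip
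For odd $V$, the failure of freeness is accounted for by the missing weight. Let $\lambda$ be a prime of $\cO$, with residue field $\kappa$. Let $\overline{\cH}(k)$ be the $\kappa$-space of those elements of $\cW(k,\Lambda)/\lambda\cW(k,\Lambda)$ which involve no negative power of $q$.

\medskip\noindent
{\bf Theorem 3} Let $V$ be odd, $\Lambda$ as in Theorem 2, and $\lambda\nmid6$. Put $A=\cO_\lambda[Q,R]$ and $t=\dim\overline{\cH}(1)-\dim\cH(1,V)$. Then $\cH(\Lambda)_\lambda$ is the direct sum of a free $A$-module of rank $p-2t$ and $t$ nonfree modules of the form
\[
(AX_5\oplus AX_7\oplus AX_{11})/(RX_5+QX_7+aX_{11}),\qquad 0\ne a\in\lambda\cO_\lambda,
\]
where $X_k$ has weight $k$.

\bigskip
The next result shows that in Theorem 1(a) one cannot allow odd $V$, dispense with inverting $6$, or take an arbitrary $\Gamma$-stable lattice. Freeness refers to the ring $\cM_{\cO_\lambda}$.

\medskip\noindent
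{\bf Theorem 4} (a) There is an odd irreducible $V$ with $N=82$ such that, for all choices of $K$, $V_K$ and $\Lambda$, the module $\cH(\Lambda)_\lambda$ fails to be free for some $\lambda\mid199$.\\
(b) If $V$ is irreducible, $p>1$, $\lambda\mid6$ and $\lambda\nmid N$, then $\cH(\Lambda)_\lambda$ is not free for any lattice $\Lambda$.\\
(c) Let $\ell\equiv1\pmod4$ be prime, $L$ the $\Z[\zeta_\ell]$-lattice induced from the Legendre character of $\Gamma_0(\ell)$, and $\lambda\mid\ell$. Every homogeneous generating set of $\cH(L)_\lambda$ contains a form of weight $(\ell-1)/2$, and this module is not free if $\ell\geq29$.

\bigskip
Finally, we drop the congruence hypothesis. Away from the level, unbounded denominators are the only new obstruction.

\medskip\noindent
{\bf Theorem 5} Let $V$ be even with finite image, $N$ the order of $\rho(T)$, $V_K$ a $\Gamma$-stable rational structure, and $\lambda\nmid N$. The conclusions of Theorem 1 hold over $\cO_\lambda$ if, and only if, each form in $\cH(V_K)$ has bounded denominators at $\lambda$.

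\medskip\noindent
We do not know whether $\lambda\nmid N$ is needed here for noncongruence $V$.

\bigskip
The main step is to find $\Lambda$. We need principal parts to control denominators in nonpositive weight, for $\Lambda$ and for its dual at the same time. We start from a lattice whose dual has this property, and enlarge it by adjoining Fourier coefficients. A maximum principle, proved with Hecke correspondences, shows that the dual keeps the property. The procedure is modelled on Langton's modifications of vector bundles \cite{L}.

\medskip
The closest earlier work is that of Meier \cite{Me} on scalar forms. For a prime $\ell\nmid N$ he shows that the ring of forms on $\Gamma_1(N)$ or $\Gamma(N)$, $N\ge2$, is free at $\ell$ over the ring of level one exactly when $\ell\geq5$ and all weight one forms modulo $\ell$ lift. He also gives a Cohen-Macaulay criterion over $\Z[1/N]$. At primes not dividing the order of $SL(2,\Z/N)$, Theorem 1 can be reached from that setting by taking direct summands. Its new content lies at the other primes, where $V$ need not split off integrally and the modular curve may have bad reduction. Integrality questions of the kind in Theorem 2 are studied for certain Weil representations in \cite{Z}.

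\section{Preliminaries}
We use the following standard facts about forms on $\Gamma(N)$ (\cite[Theorem 3.52 and Chapter 6]{Sh}, \cite[Section 1.6]{K}). They are spanned by those with coefficients in $\mathbb Q(\zeta_N)$. A form with coefficients in $K$ has bounded denominators. If $\zeta_N\in K$, then $\Gamma$ preserves the property of having coefficients in $K$, and also that of having coefficients in $\cO_\lambda$ when $\lambda\nmid N$.

Since denominators are bounded, forming $\cH(\Lambda)$ and $\cW(\Lambda)$ commutes with localization. It also commutes with finite extension of $K$. To \emph{localize at $\lambda$} will mean to replace $\cO$ by $\cO_\lambda$. We then write $\pi$ for a uniformizer, and a bar for reduction modulo $\pi$. A star denotes a dual space or lattice, and $\la\ ,\ \ra$ is the pairing.

\begin{lemma}\label{basis}
There are an $\cM$-basis $F_i\in\cH(e_i,V_K)$ of $\cH(V)$ and forms $G_i\in\cW(-e_i,V_K^*)$ such that $\la G_i,F_{i'}\ra=\delta_{ii'}$. Moreover, $V_K^*$ is a rational structure on $V^*$.
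\end{lemma}
\begin{pf}
As $\cH(V_K)$ spans $\cH(V)$, it contains a homogeneous basis. The determinant of such a basis is a nonzero multiple of a power of $\eta$ (\cite[Theorem 3.4]{Ga}, \cite[Section 2.3]{LWZ}). Take for $G_i$ the rows of the inverse of the matrix $(F_1,\dots,F_p)$. For $F\in\cW(V)$ and $G\in\cW(V^*)$ we then have
\begin{equation}\label{expand}
F=\sum\la G_i,F\ra F_i,\qquad G=\sum\la G,F_i\ra G_i ,
\end{equation}
where the pairings are scalar forms of level one. So $\cW(V_K^*)$ spans $\cW(V^*)$. Vanishing of the principal part is a linear condition defined over $K$, and the last assertion follows.
\end{pf}

The coefficients of the $F_i$ span $V_K$. Since $\rho(\gamma)F_i=F_i|\gamma$, it follows that $V_K\otimes_KK(\zeta_N)$ is $\Gamma$-stable.

\medskip
Write an even integer $h$ as $4a+6b+12c$ with $0\le a\le2$ and $0\le b\le1$, and put $f_h=Q^aR^b\Delta^c=q^c+\cdots$. The weakly holomorphic forms of level one and weight $h$ with coefficients in a ring $A\subseteq\C$ are the elements of $A[j]f_h$, where $j=Q^3/\Delta$. With $\theta=q\,d/dq$ we have
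\begin{equation}\label{fh}
f_hf_{2-h}=f_2=-\theta j .
\end{equation}
For $F\in\cW(\Lambda)$, the denominators of $\la G_i,F\ra$ are bounded independently of $F$. Hence (\ref{expand}) shows that $\cH(\Lambda)$ is finitely generated over $\cM_\cO$, and $\cW(k,\Lambda)$ over $\cO[j]$.

\begin{lemma}\label{scalar}
Let $A\subseteq\C$ be a discrete valuation ring and $k\le0$. Let $h_1,\dots,h_s$ be holomorphic functions on $\mathfrak H$, with expansions in some $A((q^{1/M}))$, which are permuted by the operators $|_k\gamma$, $\gamma\in\Gamma$. If their reductions involve no negative power of $q$, then the reductions are constant, and they vanish if $k<0$.
\end{lemma}
\begin{pf}
The $i$th elementary symmetric function of $h_1,\dots,h_s$ lies in $A[j]f_{ik}$, or is zero if $ik$ is odd. Its reduction has no pole, so it is constant, and it is zero if $k<0$. Thus the reductions of $h_1,\dots,h_s$ are roots of a monic polynomial over the residue field, equal to $X^s$ if $k<0$. A Laurent series which is algebraic over its field of coefficients is constant.
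\end{pf}

For a prime $r\equiv1\pmod N$, the matrices
\begin{equation}\label{hecke}
\begin{pmatrix}r&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&Nb\\0&r\end{pmatrix}\quad(0\le b<r)
\end{equation}
represent the cosets $\Gamma\alpha$ of integer matrices of determinant $r$. For these $\alpha$, let $F|_k\alpha$ be $F(r\tau)$ and $r^{-k}F((\tau+Nb)/r)$ respectively. Each $\gamma\in\Gamma$ defines a permutation $\alpha\mapsto\alpha'$ of (\ref{hecke}) by $\alpha\gamma=\gamma'\alpha'$, $\gamma'\in\Gamma$. As every $\alpha$ is congruent to $I$ modulo $N$, we have $\rho(\gamma')=\rho(\gamma)$. Therefore
\begin{equation}\label{perm}
(F|_k\alpha)|_k\gamma=\rho(\gamma)\,F|_k\alpha',\qquad F\in\cW(k,V).
\end{equation}

Call a lattice $\Lambda$ \emph{admissible} if it is spanned by the leading coefficients of the homogeneous forms in $\cW(\Lambda)$. Then $\Lambda$ is the direct sum of the modules $\Lambda_n=\Lambda\cap V_n$, with $n$ taken modulo $1$. Multiplication by $f_h$ does not change leading coefficients. So, after localizing, an admissible $\Lambda$ has in each weight $k$ forms
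\begin{equation}\label{frame}
H_1,\dots,H_p\in\cW(k,\Lambda)
\end{equation}
whose leading coefficients are a basis of $\Lambda$. They are then a basis of $\Lambda\otimes\cO((q^{1/N}))$ over $\cO((q^{1/N}))$.

For any lattice $L$, let $L^\circ$ be the span of \emph{all} coefficients of the forms in $\cW(L)$. It is a lattice, and $\cW(L^\circ)=\cW(L)$.

\begin{lemma}\label{adm}
$L^\circ$ is admissible.
\end{lemma}
\begin{pf}
Let $L'$ be the span of the leading coefficients, and suppose that some $F=\sum_{n\ge n_0}a(n)q^n\in\cW(k,L)$, $a(n_0)\neq0$, has a coefficient outside $L'$. Let the first such be $a(n_0+d)$, and choose $k$ and $F$ so that $d$ is minimal. Multiplication by a power of $\Delta$ or $j$ does not change $d$, so we may assume that $k\le0$ and $n_0<0$. Take a prime $r\equiv1\pmod N$ with $r/N>\max(d,-n_0)$. By (\ref{perm}),
\[
F'=\sum_\alpha F|_k\alpha=F(r\tau)+r^{1-k}\sum_{n\in\frac1N\Z}a(rn)q^n
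\]
lies in $\cW(k,L)$. The last sum has no negative powers of $q$, so
\[
F'=a(n_0)q^{rn_0}+O(q^{rn_0+r/N}).
\]
Now $(1-r)n_0$ is a positive integer. The form $j^{(1-r)n_0}F-F'$ has leading exponent greater than $rn_0$, and its coefficient of $q^{rn_0+d}$ is outside $L'$. This contradicts the choice of $d$.
\end{pf}

\begin{lemma}\label{dualadm}
If $\Lambda$ is admissible, so is $\Lambda^*$.
\end{lemma}
\begin{pf}
Localize, and take the forms (\ref{frame}). The rows of the adjugate of $(H_1,\dots,H_p)$ are forms for $V^*\otimes\det\rho$ with coefficients in $\Lambda^*$, and their leading coefficients are a basis of $\Lambda^*$. Divide them by a power of $\eta^2$ whose character is $\det\rho$.
\end{pf}

\section{Proof of Theorems 1 and 2}
Call a lattice $L$ \emph{closed} if, for all $k\le0$ and $F=\sum a(n)q^n\in\cW(k,V_K)$,
\[
a(n)\in L\ \mbox{ for all } n\le0\quad\Longrightarrow\quad F\in\cW(L).
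\]
Call it \emph{strongly closed} if this holds with $n<0$ in place of $n\le0$. Both properties pass to scalar multiples and to localizations of $L$. Most of the work goes into the following result.

\begin{thm}\label{lattice}
If $V^\Gamma=0$, then $V_K$ contains an admissible, strongly closed lattice whose dual is closed.
\end{thm}

We first obtain the closure properties separately.

\begin{lemma}\label{stable}
Suppose that $V_K$ is $\Gamma$-stable. Every $\Gamma$-stable lattice is closed. If $V^\Gamma=0$, some $\Gamma$-stable lattice is strongly closed.
\end{lemma}
\begin{pf}
Put $\Pi=\rho(\Gamma)$. Let $L$ be stable, and suppose that $F\in\cW(k,V_K)$, $k\le0$, has principal part with coefficients in $L$ but is not in $\cW(L)$. Localize at a suitable prime and multiply $F$ by a positive power of $\pi$, so that $F\in\cW(L)$ and $\bar F\ne0$. Then $\bar F$ has no negative powers. For $u\in L^*$, Lemma \ref{scalar} applies to the functions $h_\gamma=\la u,\gamma F\ra$, $\gamma\in\Pi$. Hence $k=0$ and $\bar F$ is a nonzero constant $\bar v$. This is impossible if the original $a(0)$ was in $L$, so $L$ is closed.

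\medskip
We claim that $\bar v$ is $\Gamma$-invariant. (This is a connectedness statement in the style of Zariski, which we prove directly.) We have $\bar h_\gamma=\la u,\gamma\bar v\ra\in\kappa$. Let $C=\{\gamma\in\Pi:\bar h_\gamma=\bar h_1\}$. For $c\in\cO$ in distinct residue classes, the ideals $(\pi,X-c)^s$ of $\cO[X]$ are coprime. So for each $s$ there is $\epsilon\in\cO[X]$ such that $\epsilon(h_\gamma)$ is congruent modulo $\pi^s$ to $1$ if $\gamma\in C$, and to $0$ otherwise. Then
\[
\sum_{\gamma\in C}h_\gamma^i\equiv\sum_{\gamma\in\Pi}\epsilon(h_\gamma)h_\gamma^i\pmod{\pi^s},
\]
and the right side lies in $\cO[j]$. Subtract from the left side the element of $\cO[j]$ with the same coefficients at $q^0,q^{-1},q^{-2},\dots$. Modulo $\pi^s$, the difference is a polynomial in $j$ in which all these coefficients vanish, so it is zero. As $s$ is arbitrary, the left side lies in $\cO[j]$ for all $i$. Hence $\prod_{\gamma\in C}(X-h_\gamma)$ has coefficients in $K[j]$. It has the root $h_1$, so it has every $h_\delta=h_1|\delta$ as a root. Thus $C=\Pi$ for every $u$, proving the claim.

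\medskip
It follows that $L$ is strongly closed if $(V_K/L)^\Gamma=0$. Now assume $V^\Gamma=0$, and let $\Pi'$ be the commutator subgroup of $\Pi$. We may treat $V_K^{\Pi'}$ and its invariant complement separately. Over $\C$ the former is a sum of nontrivial characters, none of which is trivial on $T$. There $a(0)=0$, and closed lattices are strongly closed.

So let $V^{\Pi'}=0$. Starting from a stable lattice $L_0$, define $L_{i+1}/L_i=(V_K/L_i)^\Gamma$. The group $\Pi$ acts on $L_i/L_0$ through a nilpotent quotient, and this quotient is cyclic because its abelianization is. Hence for $v\in L_i$,
\[
|\Pi'|\,v\equiv\sum_{\gamma\in\Pi'}\gamma v=0\pmod{L_0}.
\]
The chain $(L_i)$ is therefore bounded, and it stops at a lattice $L$ with $(V_K/L)^\Gamma=0$.
\end{pf}

The next lemma is the maximum principle.

\begin{lemma}\label{max}
Let $F=\sum a(n)q^n\in\cW(k,V_K)$ and $G=\sum b(m)q^m\in\cW(k',V_K^*)$, with $k,k'\le0$. If $c(m,n)=\la b(m),a(n)\ra$ lies in $\cO$ whenever $m\le0$ or $n<0$, then it lies in $\cO$ for all $m,n$.
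\end{lemma}
\begin{pf}
Suppose not. Localize at a suitable prime and multiply $F$ by a positive power of $\pi$, so that all $c(m,n)$ are integral and some are units. A unit can only occur when $m>0$ and $n\ge0$. Choose a unit $c(m_0,n_0)$ with $n_0$ minimal, and a prime $r\equiv1\pmod N$ with $r/N>m_0$.

For $\alpha$ in (\ref{hecke}) put $h_\alpha=\la G,F|_k\alpha\ra$. By (\ref{perm}) we have $h_\alpha|_{k+k'}\gamma=h_{\alpha'}$. Since $r^{-k}\in\Z$, these functions have coefficients in $\cO[\zeta_r]$. Their reductions modulo a prime above $\lambda$ involve only the exponents $m+rn$ or $m+n/r$ with $m>0$ and $n\ge0$, and these are positive. By Lemma \ref{scalar} the reductions vanish. In particular,
\[
\sum_{m,n}\bar c(m,n)q^{m+rn}=0 .
\]
But a nonzero term with $n\ne n_0$ has $n\ge n_0+1/N$ and $m>0$, so its exponent exceeds $m_0+rn_0$. The coefficient of $q^{m_0+rn_0}$ is thus $\bar c(m_0,n_0)\neq0$, a contradiction.
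\end{pf}

We can now prove Theorem \ref{lattice}. Apply Lemma \ref{stable} over $K(\zeta_N)$, and intersect with $V_K$ and $V_K^*$. This gives a strongly closed lattice $L\subseteq V_K$ and a closed lattice $L_1\subseteq V_K^*$. Then $L_1^\circ$ is also closed. By Lemmas \ref{adm} and \ref{dualadm}, $(L_1^\circ)^*$ is an admissible lattice with closed dual. Rescale $L$ so as to contain it, and choose $\Lambda$ \emph{maximal} among the admissible sublattices of $L$ with closed dual.

To see that $\Lambda$ is strongly closed, let $F=\sum a(n)q^n\in\cW(k,V_K)$, $k\le0$, have $a(n)\in\Lambda$ for $n<0$. Put
\[
\Lambda'=\Lambda+\sum_n\cO a(n).
\]
This is contained in $L$, since $L$ is strongly closed. It equals $(\Lambda')^\circ$, so it is admissible. Let $G=\sum b(m)q^m\in\cW(k',V_K^*)$, $k'\le0$, have $b(m)\in(\Lambda')^*$ for $m\le0$. As $(\Lambda')^*\subseteq\Lambda^*$ and $\Lambda^*$ is closed, all $b(m)$ lie in $\Lambda^*$. So $\la b(m),a(n)\ra\in\cO$ whenever $m\le0$ or $n<0$. By Lemma \ref{max}, all $b(m)$ lie in $(\Lambda')^*$. Thus $(\Lambda')^*$ is closed, and maximality gives $\Lambda'=\Lambda$. Theorem \ref{lattice} follows. $\hfill\Box$

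\bigskip
Positive weights are handled by an integral version of the Serre duality argument of Borcherds \cite[Theorem 3.1]{Bo}.

\begin{lemma}\label{duality}
Suppose that $\Lambda$ is admissible, $\Lambda^*$ is closed and $k\ge2$. Then every finite sum $\sum_{n<0}a(n)q^n$ with $a(n)\in\Lambda_n$ is the principal part of a form in $W=\cW(k,\Lambda)$.
\end{lemma}
\begin{pf}
Localize. By (\ref{expand}), $W\otimes K$ is free over $K[j]$ with basis $f_{k-e_i}F_i$. The finitely generated $\kappa[j]$-module $W/\pi W$ embeds in $\bar\Lambda((q^{1/N}))$, so it is torsion-free and hence free. As $W$ has no $\pi$-torsion, it is a projective $\cO[j]$-module.

Let $C$ be the module of all sums as in the statement, modulo the principal parts of forms in $W$. Subtracting multiples of the forms $j^sH_i$ from (\ref{frame}) reduces any such sum to one with a pole of bounded order, so $C$ is finitely generated over $\cO$. If $C\ne0$, there is therefore a nonzero linear map $C\to\kappa$. It is given by a nonzero formal series
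\[
g=\sum_{m>0}b(m)q^m,\qquad b(m)\in\overline{(\Lambda^*)_m},
\]
such that $\la g,\bar F\ra\in\kappa((q))$ has constant term zero for all $F\in W$.

Replacing $F$ by $j^sF$, we see that $j^s\la g,\bar F\ra$ has constant term zero for all $s\ge0$. The elements of $\kappa[j]f_2$ share this property, by (\ref{fh}), and they realize every principal part. No nonzero power series has the property. Hence $\la g,\bar F\ra\in\kappa[j]f_2$.

By projectivity, $F\mapsto\la g,\bar F\ra$ lifts to an $\cO[j]$-linear map $W\to\cO[j]f_2$. Since
\[
\la f_{2-k+e_i}G_i,\ f_{k-e_{i'}}F_{i'}\ra=\delta_{ii'}f_2,
\]
the lift is given by pairing with some $G\in\cW(2-k,V_K^*)$. Evaluating on the basis (\ref{frame}) shows that $G\in\cW(\Lambda^*)$ and $\bar G=g$. So the coefficients of $\pi^{-1}G$ with $m\le0$ lie in $\Lambda^*$. As $\Lambda^*$ is closed and $2-k\le0$, all of them do. Then $g=0$, a contradiction.
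\end{pf}

We turn to Theorem 2. The subspaces $V^\Gamma=\cH(0,V)$ and $(V^*)^\Gamma=\cH(0,V^*)$ are defined over $K$. So is the annihilator of the latter, which is the invariant complement of $V^\Gamma$. We may therefore assume that $\Gamma$ acts trivially or that $V^\Gamma=0$. In the first case any lattice will do, because the forms $j^sf_k$ have integer coefficients, leading coefficient $1$ and distinct orders. In the second case take $\Lambda$ from Theorem \ref{lattice}. The assertion holds for $k\le0$ because $\Lambda$ is strongly closed, and for $k\ge2$ by Lemma \ref{duality}. $\hfill\Box$

\bigskip
Now let $\Lambda$ be as in Theorem 2, for $V$ of either parity. Localize, and write $\cH=\cH(\Lambda)$ and $\overline{\cH}=\bigoplus_k\overline{\cH}(k)$. There is an injection
\begin{equation}\label{red}
\cH/\pi\cH\longrightarrow\overline{\cH},
\end{equation}
and it is \emph{surjective in every weight $k\ne1$}. Indeed, let $F\in\cW(k,\Lambda)$ have principal part divisible by $\pi$. Theorem 2 gives $F'\in\cW(k,\Lambda)$ with the same principal part as $\pi^{-1}F$, and $F-\pi F'\in\cH$ reduces to $\bar F$. Since $Q$ embeds $\overline{\cH}(1)$ in $\overline{\cH}(5)$, it follows that $\overline{\cH}$ is finitely generated over $\kappa[Q,\Delta]$.

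As in \cite[Section 3]{MM}, the sequence $(\Delta,Q)$ is regular on $\overline{\cH}$: multiplication by $\Delta$ is injective, its image consists of the elements which are $O(q)$, and $Q=1+O(q)$ preserves orders of vanishing. So $\overline{\cH}$ is free over $\kappa[Q,\Delta]$, and also over $\kappa[Q,R]$ if $\lambda\nmid6$.

\medskip
To prove Theorem 1, let $V$ be even, so that (\ref{red}) is bijective. Let $A$ be $\cO[Q,\Delta]$, or $\cO[Q,R]$ if $\lambda\nmid6$. Lift a homogeneous $A/\pi A$-basis of $\overline{\cH}$ to $\cH$. The lifts generate $\cH$ over $A$, by Nakayama's lemma in each weight. They are independent, since a nontrivial relation could be divided by a power of $\pi$ and reduced. So $\cH$ is free over $A$. The ranks are found from $\cH\otimes_\cO\C=\cH(V)$.

Return to the full ring of integers. By the local result, $Y=\cH(\Lambda)/(Q,\Delta)\cH(\Lambda)$ is a graded projective $\cO$-module. A graded splitting gives a map $\cO[Q,\Delta]\otimes_\cO Y\to\cH(\Lambda)$, which is bijective at each $\lambda$ and hence bijective. The same argument applies over $\cO[1/6][Q,R]$. Finally, a finitely generated projective $\cO$-module is a sum of ideals, and these become principal in the Hilbert class field. This proves Theorem 1. $\hfill\Box$

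\section{Proof of Theorems 3, 4 and 5}
We localize at $\lambda$ throughout this section. In the situation of Theorem 3, (\ref{red}) gives an exact sequence of modules over $\bar A=\kappa[Q,R]$,
\[
0\to\cH/\pi\cH\to\overline{\cH}\to\kappa^t\to0,
\]
with $\overline{\cH}$ free and $\kappa^t$ in weight one. So $\cH/\pi\cH$ has projective dimension at most one. As $\cH$ has no $\pi$-torsion, it has a graded free resolution $0\to P_1\to P_0\to\cH\to0$ over $A$.

Let $X$ be the cokernel of the $A$-dual map $P_0^\vee\to P_1^\vee$. Then
\[
X/\pi X\cong\mathrm{Ext}^1_{\bar A}(\cH/\pi\cH,\bar A)\cong\mathrm{Ext}^2_{\bar A}(\kappa^t,\bar A).
\]
The Koszul complex of $(Q,R)$ shows that the last module is $\kappa^t$, placed in weight $-11$. By Nakayama's lemma, $X$ is concentrated in that weight. Also $X\otimes K=0$, because $\cH\otimes K$ is free. Therefore
\[
X\cong\bigoplus_{i=1}^tA/(a_i,Q,R),\qquad 0\ne a_i\in\pi\cO .
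\]
The minimal presentation of $X$ is the sum of the maps $(a_i,Q,R):A^3\to A$. Any graded free presentation is the direct sum of the minimal one, an isomorphism, and a map from a free module to $0$. Applying this to $P_0^\vee\to P_1^\vee$ and dualizing again gives the decomposition in Theorem 3. Each of the $t$ displayed summands has rank two and needs three generators, so it is not free. $\hfill\Box$

\bigskip
For Theorem 4(a) we use a result of Buzzard \cite[Theorem 1]{Bu}: there is a weight one Katz cusp form modulo $199$ on $\Gamma_1(82)$ which is not the reduction of a weight one form in characteristic zero. The link with freeness is the one found in \cite{Me}.

Fix a place of $\overline{\mathbb Q}$ above $199$. Suppose that each odd irreducible representation of $SL(2,\Z/82)$ has a lattice $\Lambda$ with $\cH(\Lambda)$ free at this place. Pass to a large common field $K$ containing $\zeta_{82}$, and replace each $\Lambda$ by $\Lambda^\circ$. These lattices are $\Gamma$-stable, because $\Gamma$ preserves $\lambda$-integrality of expansions. The group has order $6\cdot40\cdot41\cdot42$, which is prime to $199$, so a stable lattice is determined up to isomorphism by its character. Hence the odd part of the permutation lattice on $\Gamma_1(82)\backslash\Gamma$ is a direct sum of our lattices. Consequently the forms of odd weight on $\Gamma_1(82)$ with coefficients in $\cO$ make up a free $\cO[Q,R]$-module.

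Let $f$ be Buzzard's form. Katz forms of weight at least two lift \cite[Section 1.7]{K}, so $Qf=\bar g_5$ and $Rf=\bar g_7$ with $g_5,g_7$ in this module. By freeness, $R\bar g_5=Q\bar g_7$ forces $\bar g_5=Q\bar g_1$ for some $g_1$ of weight one in the module. Then $f=\bar g_1$, a contradiction.

\medskip
For (b) we may replace $\Lambda$ by $\Lambda^\circ$. Suppose that $F_1,\dots,F_p$ is a homogeneous $\cM_\cO$-basis of $\cH(\Lambda)$. By (\ref{frame}) it is also a basis of $\Lambda\otimes\cO((q^{1/N}))$. This module contains $\theta F_i$, since $N$ is a unit. The modular derivative
\[
DF_i=\theta F_i-\frac{e_i}{12}E_2F_i,\qquad E_2=1-24q-\cdots,
\]
lies in $\cH(e_i+2,V)$. Its $F_i$-coordinate is a holomorphic form of level one and weight two, so it vanishes. The $F_i$-coordinate of $\theta F_i$ is thus $e_iE_2/12$, and $e_i/12\in\cO$ for all $i$.

Let $e_1$ be the least weight. If $DF_1=0$, then $F_1=\eta^{2e_1}v$ and $v$ spans an invariant line, which is excluded. So $\cH(e_1+2,V)\neq0$, and $e_1+2$ is also a fundamental weight. This gives $1/6\in\cO$, contrary to $\lambda\mid6$.

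\medskip
For (c) we adapt the trace argument of Serre \cite[Section 3]{Se}. Identify $\cH(k,L)$ with the module of forms $f$ of weight $k$ on $\Gamma_0(\ell)$, with the Legendre character, for which $f$ and $f|S$ have coefficients in $\cO$. The form $\xi=\eta(\tau)^\ell/\eta(\ell\tau)$ has this character and weight $(\ell-1)/2$. It satisfies
\[
\xi\equiv1\pmod\ell,\qquad \xi|S=\pm\sqrt\ell\;\eta(\tau)^\ell/\eta(\tau/\ell),
\]
so it lies in $\cH(L)$. Let $f\in\cH(k,L)$ with $k<(\ell-1)/2$, and put $h=f/\xi$. Then
\[
h+\sum_{b=0}^{\ell-1}h|ST^b
\]
is a weakly holomorphic form of level one and negative weight. The sum over $b$ is $\ell$ times the part of $h|S$ with integer exponents, so it is divisible by $\sqrt\ell$. The displayed form is therefore integral and reduces to $\bar f$. By Lemma \ref{scalar}, $\bar f=0$.

As $\bar\xi=1$, the forms of lower weight do not generate $\xi$. On the other hand, the fundamental weights of a unitary representation are at most $11$ (\cite[Section 6]{CF}, \cite{FM}). So $\cH(L)$ is not free when $\ell\ge29$. This completes the proof of Theorem 4. $\hfill\Box$

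\bigskip
It remains to prove Theorem 5. If $\cH(\Lambda)$ has rank $2p$ over $\cO[Q,\Delta]$, it contains $p$ homogeneous forms which are independent over $\cM$. Each homogeneous $F\in\cH(V_K)$ then satisfies $gF\in\cH(\Lambda)$ for some nonzero homogeneous $g\in\cM_\cO$. So the components of $F$ lie in the fraction field of the normal ring $\cO[[q^{1/N}]][1/\pi]$. They are integral over $K[Q,R]$, as the symmetric functions of their $\Gamma$-translates show, and hence they lie in that ring. Thus the denominators are bounded.

Conversely, assume that they are bounded. By the construction of the $G_i$, the same is true for $V_K^*$. Lemmas \ref{stable} and \ref{duality}, and the deduction of Theorems 1 and 2 from Theorem \ref{lattice}, use only bounded denominators and finiteness of $\Pi=\rho(\Gamma)$. The dual of a stable lattice is stable. So by Lemma \ref{stable} it suffices to show that every $\Gamma$-stable lattice $L$ is admissible.

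The space $V_K$ is $T$-stable and is spanned by Fourier coefficients, which are eigenvectors of $T$. Hence $\zeta_N\in K$. As $N$ is a unit, $L$ is the sum of the $L\cap V_n$.

Let $\mathcal F$ be the field generated over $K(j)$ by the components of the forms in $\cW(0,V_K)$. It is Galois over $K(j)$ with group $\Pi$. Since denominators are bounded, $q$-expansion embeds it in the fraction field $\mathcal E_N$ of $\cO[[q^{1/N}]]$. As $T$ has order $N$ on $\mathcal F$, the maps $f\mapsto f|\gamma$ induce an isomorphism
\[
\mathcal F\otimes_{K(j)}\mathcal E_1\cong\prod_{\gamma\in\la T\ra\backslash\Pi}\mathcal E_N .
\]
Let $B$ be the integral closure of $\cO[1/j]$ in $\mathcal F$. Its $(1/j)$-adic completion $B\otimes_{\cO[1/j]}\cO[[q]]$ is normal, because $B$ is normal and excellent \cite[7.8.3]{Gr}. The completion is finite over $\cO[[q]]$ and has the displayed product as its total ring of fractions, so it equals $\prod\cO[[q^{1/N}]]$.

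Given $0\ne v\in L\cap V_n$ with $0\le n<1$, we can therefore find $b\in B$ with $b=q^n+O(q)$ and with $b|\gamma=O(q)$ for all $\gamma\in\Pi$ outside $\la T\ra$. For large $s$ the function $j^sb$ is holomorphic on $\mathfrak H$, and
\[
j^s\sum_{\gamma\in\Pi}(b|\gamma)\,\gamma^{-1}v
\]
is a form in $\cW(0,L)$ with leading coefficient $Nv$. So $L$ is admissible, and Theorem 5 is proved. $\hfill\Box$

\end{document}
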